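\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Edge-Disjoint Spanning Trees of Small Diameter and Eigenvalues of Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cioab\u{a} and Wong studied eigenvalue conditions that force many edge-disjoint spanning trees, and asked for conditions that force spanning trees with good structure. We show that one condition does both. There is an absolute constant $C$ such that every $d$-regular graph on $n$ vertices with $\lambda_2\le d-C$ contains $\lfloor d/2\rfloor$ edge-disjoint spanning trees of bounded maximum degree and diameter $O(\sqrt{d/(d-\lambda_2)}\log n)$. More generally, for $k\le d/2$, the condition $\lambda_2\le d-Ck/d$ gives $k$ trees with this diameter and maximum degree $O(d/k)$. The eigenvalue condition, the degree and the diameter are all best possible up to constant factors. We also obtain $\lfloor d/2\rfloor$ such trees in every connected edge-transitive or distance-regular graph that is regular of large degree $d$.
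\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $\log$ has base $2$. Throughout, $G=(V,E)$ is a connected $d$-regular graph on $n$ vertices with adjacency eigenvalues $d=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$ and Laplacian matrix $L$. We write $\mu=d-\lambda_2$. For a graph $H$ and a real function $f$ on its vertices, let
$$\cE_H(f)=\sum_{uv\in E(H)}(f(u)-f(v))^2 .$$
The \emph{resistance} $R_H(uv)$ of an edge $uv$ is the least $R$ such that $(f(u)-f(v))^2\le R\,\cE_H(f)$ for all $f$. By a theorem of Kirchhoff, if $H$ is connected, then $R_H(uv)$ is the proportion of the spanning trees of $H$ that contain $uv$.

Nash-Williams \cite{NW} and Tutte \cite{Tutte} characterized the graphs with $k$ edge-disjoint spanning trees; these include all $2k$-edge-connected graphs. Seymour asked how this property is related to the eigenvalues. Cioab\u{a} and Wong \cite{CW} conjectured that, for $2\le k\le d/2$, the inequality
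\begin{equation}\label{CW}
\lambda_2<d-\frac{2k-1}{d+1}
\end{equation}
guarantees $k$ edge-disjoint spanning trees, and they proved this for $k\le3$. Liu, Hong, Gu and Lai \cite{LHGL} proved the conjecture, and it was shown in \cite{COPPWW} that \eqref{CW} is essentially sharp. Counting edges shows that $G$ has at most $\lfloor d/2\rfloor$ edge-disjoint spanning trees unless it is complete.

These results give no information on the shape of the trees, and Cioab\u{a} and Wong ended their paper by asking for eigenvalue conditions that force \emph{nice} spanning trees. For a single tree, the recent preprint \cite{AKS} shows that $G$ contains all spanning trees of maximum degree $\Delta$ when $d/\max_{i>1}|\lambda_i|$ is at least a constant times $\Delta^4$. Condition \eqref{CW} is far weaker, since it asks for a gap $\mu$ of at most $1$.

For packings, the parameter of most interest is the diameter. When a network communicates along edge-disjoint trees, their number determines the throughput and their diameter the delay. Let $H$ have edge-connectivity $\ell$, minimum degree $\delta$ and diameter $D$. Chuzhoy, Parter and Tan \cite{CPT} found $\lfloor \ell/2\rfloor$ spanning trees of diameter $O((101\ell\ln n)^D)$ that use each edge at most twice, and $\Omega(\ell/\log n)$ edge-disjoint ones of diameter $O(\ell^{D(D+1)/2})$. Chandra, Chang, Dory, Ghaffari and Leitersdorf \cite{CCDGL} found $\Omega(\ell/\log n)$ edge-disjoint spanning trees of diameter $O((n/\delta)\log n)$. Lee, Lin, Tsai and Wu \cite{LLTW}, following Hasunuma, keep the full number of trees and bound the diameter in terms of $n/\delta$. For a sparse expander, none of these diameter bounds is polylogarithmic in $n$.

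The natural target is $O(\sqrt{d/\mu}\,\log n)$, which is the bound of Alon and Milman \cite{AM} for the diameter of $G$ itself. One can reach it by splitting $G$ into spectral approximations of $G$, using the theorem of Marcus, Spielman and Srivastava \cite{MSS}, and taking one tree from each part. This yields at most a small constant times $d$ trees. A packing of $d/2$ trees is a different matter, as it must use all but $d/2$ of the $dn/2$ edges. We show that it can be achieved with the same diameter.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. If $1\le k\le d/2$ is an integer and $G$ is a $d$-regular graph on $n$ vertices such that
$$\lambda_2\le d-\frac{Ck}{d},$$
then $G$ contains $k$ edge-disjoint spanning trees, each of maximum degree at most $Cd/k$ and diameter at most $C\sqrt{d/(d-\lambda_2)}\,\log n$.
\end{theorem}

In particular, a gap of an absolute constant gives $\lfloor d/2\rfloor$ trees of bounded degree, and their diameter is $O(\log n)$ when the gap is proportional to $d$. Theorem \ref{main} is proved in Section \ref{sec:eig}, where we also show that each of its three bounds has the correct order.

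The main part of the proof needs only a condition on the resistances, and it gives a finer bound on the diameter. For real $s\ge1$, let $\Lambda(s)$ be the least eigenvalue of any principal submatrix of $L/d$ of order at most $\min(s,n/2)$. Equivalently,
$$\Lambda(s)=\min\left\{\frac{\cE_G(f)}{d\|f\|^2}:\ 1\le|\operatorname{supp}f|\le\min(s,n/2)\right\}.$$
This is a version of the spectral profile \cite{GMT}. It is nonincreasing and at most $1$. A function supported on at most $n/2$ vertices keeps at least half of its squared norm when its mean is subtracted, so $\Lambda(s)\ge\mu/(2d)$. Therefore
\begin{equation}\label{D}
\cD(G):=\sum_{j=1}^{\lfloor\log n\rfloor}\Lambda(n/2^j)^{-1/2}\le\sqrt{2d/\mu}\,\log n .
\end{equation}

\begin{theorem}\label{res}
There are absolute constants $\varepsilon,d_0,C>0$ with the following property. Let $G$ be a connected $d$-regular graph with $d\ge d_0$ in which every edge has resistance at most $(2+\varepsilon)/d$. Then $G$ contains $\lfloor d/2\rfloor$ edge-disjoint spanning trees, each of maximum degree at most $C$ and diameter at most $C\,\cD(G)$.
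\end{theorem}

The average resistance of an edge is $(n-1)/|E|$, which is just below $2/d$. Thus the hypothesis says that no edge lies in noticeably more spanning trees than the average edge. For highly symmetric graphs it holds with no assumption on $\lambda_2$.

\begin{corollary}\label{sym}
\begin{enumerate}[(i)]
\item Let $G$ be a connected $d$-regular graph of diameter $D$ with $d\ge d_0$. If $G$ is edge-transitive or distance-regular, then it contains $\lfloor d/2\rfloor$ edge-disjoint spanning trees of maximum degree $O(1)$ and diameter $O(D\log n)$.
\item The $d$-dimensional hypercube contains $\lfloor d/2\rfloor$ edge-disjoint spanning trees of maximum degree $O(1)$ and diameter $O(d)$.
\end{enumerate}
\end{corollary}

Theorem \ref{res} and Corollary \ref{sym} are proved in Section \ref{sec:res}. We first construct $\lfloor d/2\rfloor$ edge-disjoint trees of small diameter, each spanning a dominating set, which together use at most half of every cut. We then orient $G$ so that all outdegrees are at least $\lfloor d/2\rfloor$, and each vertex uses its outgoing arcs to join the trees that miss it. Building spanning trees around connected dominating sets is a known idea (see \cite{CGK,DK}). What we add is a construction of enough such sets under a weak hypothesis, and a completion step that needs no spare edges.

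Besides Hall's theorem and the Lov\'asz Local Lemma, we use two results. The first is due to Marcus, Spielman and Srivastava \cite{MSS} for matrices of rank one. The general case was announced by Cohen and proved by Br\"and\'en \cite[Theorem 6.1]{Bra} and by Bownik; see \cite[Theorem 1.1]{Bow} for this formulation.

\begin{theorem}\label{MSS}
Let $X_1,\dots,X_m$ be independent random positive semidefinite matrices, each taking finitely many values. If $\sum_i\mathbb{E}X_i\preceq I$ and $\mathbb{E}\operatorname{tr}X_i\le\eta$ for all $i$, then $\|\sum_iX_i\|\le(1+\sqrt\eta)^2$ with positive probability.
\end{theorem}

The second is the extension of Galvin's theorem by Borodin, Kostochka and Woodall \cite{BKW}.

\begin{theorem}\label{BKW}
If each edge $uv$ of a bipartite graph has a list of at least $\max(\deg u,\deg v)$ colors, then the edges can be properly colored from their lists.
\end{theorem}

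\section{Spectral conditions for splitting and for small diameter}

In this section, we derive two consequences of Theorem \ref{MSS} and a criterion for a subgraph of $G$ to have diameter $O(\cD(G))$. Inequalities between quadratic forms are meant pointwise. Given a positive semidefinite form $\Phi$, we call a form $\phi$ \emph{$\tau$-small in $\Phi$} if $\phi=\sum_i\ell_i^2$, where the $\ell_i$ are linear forms, $\ell_i^2\le c_i\Phi$ with $c_i\ge0$, and $\sum_ic_i\le\tau$.

\begin{lemma}\label{select}
Let $(\omega_x)_{x\in X}$ be finitely many independent random variables, each taking finitely many values. For $1\le j\le m$, let $\Phi_j$ be a positive semidefinite form on a finite-dimensional space, and let $(\phi_{j,x})_{x\in X}$ be forms that are $\tau$-small in $\Phi_j$ and satisfy $\sum_x\phi_{j,x}\le\Phi_j$. Let $\chi_{j,x}\in\{0,1\}$ be a function of $\omega_x$. If $0<m\tau\le1$, then some outcome satisfies
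$$\Big|\sum_x(\chi_{j,x}-\mathbb{E}\chi_{j,x})\phi_{j,x}\Big|\le3\sqrt{m\tau}\,\Phi_j\qquad\text{for all }j.$$
\end{lemma}

\begin{proof}
After factoring out its kernel and changing basis, we may assume that each $\Phi_j$ is the identity matrix. Then $\operatorname{tr}\phi_{j,x}\le\tau$. The block diagonal matrices
$$X_x=\bigoplus_{j=1}^m\big(\chi_{j,x}\phi_{j,x}\oplus(1-\chi_{j,x})\phi_{j,x}\big)$$
have trace at most $m\tau$, and $\sum_x\mathbb{E}X_x\preceq I$. Add deterministic positive semidefinite matrices of trace at most $m\tau$ so that the expectations sum to exactly $I$. Theorem \ref{MSS} gives an outcome with $\sum_x(X_x-\mathbb{E}X_x)\preceq3\sqrt{m\tau}\,I$. The two blocks indexed by $j$ give the upper and the lower bound.
\end{proof}

The next lemma is the standard repeated halving argument (compare \cite{HO,NOU}).

\begin{lemma}\label{split}
Let $\kappa$ be a positive integer, and let every edge of $H$ have resistance at most $R=10^{-4}/\kappa$. Then $H$ has edge-disjoint spanning subgraphs $H_1,\dots,H_\kappa$ such that
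$$\frac1{4\kappa}\cE_H\le\cE_{H_i}\le\frac2\kappa\cE_H\qquad\text{for all }i.$$
\end{lemma}

\begin{proof}
Choose $h$ with $\kappa\le2^h<2\kappa$ and put $\eta_i=6\sqrt{2^{i+1}R}$. Then $\sum_{i=0}^{h-1}\eta_i\le30\sqrt{\kappa R}=0.3$. We perform $h$ rounds, in each of which every current part is split in two.

Suppose that a part $H'$ obtained after $i<h$ rounds satisfies $\frac12\cE_H\le2^i\cE_{H'}\le2\cE_H$. Its edges then have resistance at most $2^{i+1}R$ in $H'$. Lemma \ref{select}, with $m=1$ and a fair coin for each edge, splits $H'$ into two parts whose forms lie between $\frac12(1-\eta_i)\cE_{H'}$ and $\frac12(1+\eta_i)\cE_{H'}$. All partial products of the factors $1\pm\eta_i$ lie in $[0.7,e^{0.3}]$, so the assumed bounds persist. At the end, keep $\kappa$ of the $2^h$ parts.
\end{proof}

Our subgraphs will usually not be spanning. We compare them with $G$ through an operator that extends functions to all of $V$.

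\begin{lemma}\label{diam}
Let $K\ge1$, and let $H$ be a graph on $U\subseteq V$ of maximum degree at most $\Delta$. Suppose that there is a nonnegative $V\times U$ matrix $M$ with column sums at most $K$ such that, for all $F\in\R^U$ and $g=MF$,
\begin{equation}\label{compare}
\frac1d\cE_G(g)+\sum_{w\in U}(F(w)-g(w))^2\le\frac K\Delta\cE_H(F).
\end{equation}
Then $H$ is connected and has diameter at most $C_K\cD(G)$, where $C_K$ depends only on $K$.
\end{lemma}

\begin{proof}
Let $F\ge0$ have support $S$ of size $s$, where $1\le s\le|U|/2$. We claim that
\begin{equation}\label{FK}
\|F\|\le4\beta,\qquad\text{where }\beta^2=\frac{K\cE_H(F)}{\Delta\,\Lambda(2Ks)}.
\end{equation}
Since $\Lambda\le1$, the norm of $F-g$ on $U$ is at most $\beta$.

Suppose first that $2Ks\le n/2$, and let $\theta=\|F\|/(2\sqrt s)$. We have $g\ge0$ and $\sum_vg(v)\le K\sqrt s\,\|F\|$, so $g$ exceeds $\theta$ on at most $2Ks$ vertices. Truncation does not increase $\cE_G$, so \eqref{compare} gives $\|(g-\theta)_+\|\le\beta$. On $S$ we have $F\le|F-g|+(g-\theta)_++\theta$. Hence $\|F\|\le2\beta+\|F\|/2$, as required.

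If $2Ks>n/2$, let $\theta$ be a median of $g$. The positive and negative parts of $g-\theta$ are each supported on at most $n/2$ vertices, and their values under $\cE_G$ sum to at most $\cE_G(g)$. So $\|g-\theta\|\le\beta$, and the norm of $F-\theta$ on $U$ is at most $2\beta$. As $F$ vanishes on at least $s$ vertices of $U$, we get $\theta\sqrt s\le2\beta$. Thus $\|F\|\le2\beta+\theta\sqrt s\le4\beta$, which proves \eqref{FK}.

Fix $x\in U$ and let $b(t)$ be the size of the ball of radius $t$ about $x$ in $H$. Suppose that $b(t)\ge s$ and $b(t+\ell)\le\min(2s,|U|/2)$. The function
$$F(w)=\min\big(1,\ (t+\ell-\operatorname{dist}_H(x,w))_+/\ell\big)$$
satisfies $\|F\|^2\ge s$ and $\cE_H(F)\le2s\Delta/\ell^2$. By \eqref{FK}, $\ell^2\le32K/\Lambda(4Ks)$. Applying this for $s=1,2,4,\dots$, we see that the ball of radius
$$7\sqrt K\sum_{i=0}^{\lfloor\log n\rfloor-1}\Lambda(4K2^i)^{-1/2}\le7\sqrt K\,(\lceil\log4K\rceil+1)\,\cD(G)$$
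contains more than half of $U$. Any two such balls meet.
\end{proof}

\section{Resistance condition for $\lfloor d/2\rfloor$ edge-disjoint spanning trees}\label{sec:res}

In this section, we prove Theorem \ref{res} and Corollary \ref{sym}. We fix the constants
$$p=10^8,\quad\alpha=p^{-6},\quad\varepsilon=\frac{\alpha}{50},\quad r=400,\quad q=\frac r\alpha,\quad N=p\binom qr .$$
Until the end of the proof of Theorem \ref{res}, we assume that every edge of $G$ has resistance at most $(2+\varepsilon)/d$, and that $d$ is sufficiently large in terms of these constants.

Let $P=I-L/d$, and let $L^+$ be the pseudoinverse of $L$. On the vectors with sum zero,
$$dL^+=(I-P)^{-1}=I+P+P(I-P)^{-1}P .$$
For an edge $uv$ and $z=e_u-e_v$, this gives
\begin{equation}\label{identity}
R_G(uv)=z^TL^+z=\frac2d-\frac2{d^2}+(Pz)^TL^+(Pz),
\end{equation}
an identity valid in every connected $d$-regular graph. Under our assumptions, the last term is at most $2\varepsilon/d$. By the Cauchy--Schwarz inequality,
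\begin{equation}\label{smooth}
(Pg(u)-Pg(v))^2\le\frac{2\varepsilon}d\,\cE_G(g)\qquad\text{for all }uv\in E,\ g\in\R^V.
\end{equation}
The small factor $\varepsilon$ in \eqref{smooth} will allow us to apply Lemma \ref{select} to vertices as well as edges. We use it to connect a dominating set $A$ through $p$ auxiliary sets with little overlap.

\begin{lemma}\label{groups}
Let $A\subseteq V$ be such that $N_A(w)$, the set of neighbors of $w$ in $A$, has size between $\alpha d/2$ and $2\alpha d$ for every $w\in V$. For a function $F$ defined on a set containing $A$, let $g(w)$ be the average of $F$ on $N_A(w)$, for $w\in V$.

There are sets $B_1,\dots,B_p\subseteq V$, with every vertex in at most two of them, such that the following holds for each $B=B_j$. Put $U=A\cup B$ and, for $F\in\R^U$,
\begin{equation}\label{W}
W(F)=\sum_{w\in B}\sum_{a\in N_A(w)}(F(a)-F(w))^2+\alpha\,\cE_{G[B]}(F).
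\end{equation}
Then every edge $uv$ that occurs in \eqref{W} satisfies
\begin{equation}\label{Wres}
(F(u)-F(v))^2\le\frac{16}{\alpha d}W(F),
\end{equation}
and
\begin{equation}\label{Wcompare}
\frac1d\cE_G(g)+\sum_{w\in U}(F(w)-g(w))^2\le\frac7{\alpha^2d}W(F).
\end{equation}
\end{lemma}

\begin{proof}
Define the following quadratic forms in the restriction of $F$ to $A$:
$$S_w=\sum_{a\in N_A(w)}(F(a)-g(w))^2,\qquad T_w=\frac\alpha2\sum_{v\sim w}(g(w)-g(v))^2,$$
$$Q=\sum_{w\in V}(S_w+T_w)=\sum_{w\in V}S_w+\alpha\,\cE_G(g).$$

We first show that each vertex contributes little to $Q$. By convexity,
\begin{equation}\label{jensen}
\sum_{a\in A}(F(a)-Pg(a))^2\le\frac1d\sum_{a\in A}\sum_{w\sim a}(F(a)-g(w))^2\le\frac Qd .
\end{equation}
Since $\cE_G(g)\le Q/\alpha$, inequality \eqref{smooth} gives $|Pg(u)-Pg(v)|\le\frac15\sqrt{Q/d}$ for each edge $uv$. Now $g(w)-Pg(w)$ is the average over $a\in N_A(w)$ of
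$$(F(a)-Pg(a))+(Pg(a)-Pg(w)).$$
Using \eqref{jensen} and the Cauchy--Schwarz inequality for the first term, we obtain
$$|g(w)-Pg(w)|\le\Big(\sqrt{\frac2{\alpha d}}+\frac15\Big)\sqrt{\frac Qd}\le\frac25\sqrt{\frac Qd}.$$
By the triangle inequality, for all $uv\in E$, $w\in V$ and $a\in N_A(w)$,
\begin{equation}\label{small}
|g(u)-g(v)|\le\sqrt{Q/d},\qquad|F(a)-g(w)|\le2\sqrt{Q/d}.
\end{equation}
Hence $S_w$ is $8\alpha$-small in $Q$, and $T_w$ is $\alpha$-small in $Q$.

We choose the sets $B_j$ in two rounds. First apply Lemma \ref{select} to independent uniform labels $x(w)\in\{1,\dots,p\}$, with $\Phi_j=Q$, $\phi_{j,w}=S_w+T_w$, and $\chi_{j,w}$ the indicator of $x(w)=j$. This gives a labeling $x$ such that, for all $j$,
\begin{equation}\label{round1}
\sum_{w:\,x(w)=j}(S_w+T_w)\ge\Big(\frac1p-9\sqrt{p\alpha}\Big)Q\ge\frac Q{2p}.
\end{equation}
With $x$ fixed, let
$$T_{j,v}=\frac\alpha2\sum_{w\sim v:\,x(w)=j}(g(w)-g(v))^2 .$$
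These forms are $\alpha$-small in $Q$, and $\sum_vT_{j,v}=\sum_{w:\,x(w)=j}T_w\le Q$. A second application of Lemma \ref{select} gives a labeling $y:V\to\{1,\dots,p\}$ such that, for all $j$,
\begin{equation}\label{round2}
\sum_{v:\,y(v)=j}T_{j,v}\ge\frac1p\sum_{w:\,x(w)=j}T_w-3\sqrt{p\alpha}\,Q .
\end{equation}
Let $B=B_j=x^{-1}(j)\cup y^{-1}(j)$. The left side of \eqref{round2} is at most $\alpha\,\cE_{G[B]}(g)$, and $3\sqrt{p\alpha}\le1/(4p^2)$. So \eqref{round1} and \eqref{round2} imply
\begin{equation}\label{capture}
\sum_{w\in B}S_w+\alpha\,\cE_{G[B]}(g)\ge\frac Q{4p^2}.
\end{equation}

It remains to compare $Q$ with $W=W(F)$. For $w\in B$,
$$\sum_{a\in N_A(w)}(F(a)-F(w))^2=S_w+|N_A(w)|\,(F(w)-g(w))^2 .$$
Consequently,
\begin{equation}\label{onB}
\sum_{w\in B}S_w\le W,\qquad\sum_{w\in B}(F(w)-g(w))^2\le\frac{2W}{\alpha d}.
\end{equation}
Since $\cE_{G[B]}(h)\le2d\sum_{w\in B}h(w)^2$ for every $h$, we also have
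$$\alpha\,\cE_{G[B]}(g)\le2\alpha\,\cE_{G[B]}(F)+2\alpha\,\cE_{G[B]}(F-g)\le10W .$$
By \eqref{capture}, $Q\le44p^2W\le W/\alpha$.

By \eqref{small} and \eqref{onB}, the difference of $F$ across an edge between $A$ and $B$ is now at most $(2+\sqrt2)\sqrt{W/(\alpha d)}$. Across an edge inside $B$ it is at most $(1+2\sqrt2)\sqrt{W/(\alpha d)}$. This proves \eqref{Wres}. Finally, $\frac1d\cE_G(g)\le W/(\alpha^2d)$ and
\begin{align*}
\sum_{a\in A}(F(a)-g(a))^2&\le\frac2d\sum_{a\in A}\sum_{w\sim a}\Big((F(a)-g(w))^2+(g(w)-g(a))^2\Big)\\
&\le\frac{4Q}{\alpha d}\le\frac{4W}{\alpha^2d}.
\end{align*}
Together with \eqref{onB}, these give \eqref{Wcompare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res}]
Let $k=\lfloor d/2\rfloor$ and $\kappa=\lceil k/N\rceil$. Then $k\ge d/3$ and $d/(3N)\le\kappa\le d/N$.

\medskip
{\bf Step 1.} \emph{Dominating sets.}

Put each vertex independently into one of $q$ classes $V_1,\dots,V_q$, uniformly at random. By the Chernoff bound, the probability that a given vertex has fewer than $d/(2q)$ or more than $2d/q$ neighbors in some class is at most $2qe^{-d/(8q)}$. This event is mutually independent of all but at most $d^2$ of the others. By the Local Lemma, we can fix a partition in which every vertex has between $d/(2q)$ and $2d/q$ neighbors in each class.

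For each $r$-subset $Z$ of $\{1,\dots,q\}$, apply Lemma \ref{groups} to $A=\bigcup_{b\in Z}V_b$. A \emph{block} is a pair $t=(Z,j)$ with $1\le j\le p$, so there are $N$ blocks. Let $A_t$, $B_t$, $U_t=A_t\cup B_t$ and $W_t$ be the corresponding objects. Write
$$W_t(F)=\sum_{uv\in E}c_t(uv)(F(u)-F(v))^2,$$
where each coefficient $c_t(uv)$ is $0$ or lies in $[\alpha,3]$. A given class belongs to a proportion $r/q=\alpha$ of the sets $Z$. For each $Z$, a given vertex lies in at most two of the sets $B_{(Z,j)}$. Hence every edge $uv$ satisfies
\begin{equation}\label{load}
\sum_tc_t(uv)\le\frac{2\alpha N}p+\frac{2\alpha N}p+\alpha\cdot\frac{2N}p=\frac{6\alpha N}p .
\end{equation}

\medskip
{\bf Step 2.} \emph{Distributing edges among the blocks.}

Let $\rho=10^6\kappa/(\alpha d)$. By \eqref{load}, $\rho\sum_tc_t(e)\le1/10$ for each edge $e$. Independently for each $e$, make exactly one of the following choices: give $e$ to block $t$, with probability $\rho\,c_t(e)$; direct $e$ in one of the two possible ways, each with probability $1/10$; or leave $e$ untouched. Let $G_t$ be the graph on $U_t$ formed by the edges given to $t$, and let $\Gamma$ be the graph of all touched edges.

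We apply Lemma \ref{select} to the following $N+3$ families of forms, indexed by the edges $e=uv$.
\begin{enumerate}[(a)]
\item For each block $t$, take $\Phi=W_t/\alpha$. Let $\phi_e=(F(u)-F(v))^2$ if $c_t(e)>0$, and $\phi_e=0$ otherwise. Let $\chi_e$ indicate that $e\in G_t$.
\item Take $\Phi=\cE_G$ and $\phi_e=(f(u)-f(v))^2$. Let $\chi_e$ indicate that $e\in\Gamma$.
\item Fix two opposite orientations of $G$. For each of them, take $\Phi(z)=d\|z\|^2$ on $\R^{V\times\{1,\dots,q\}}$. Let $\phi_e=z(v,b)^2$ if this orientation directs $e$ from $v$ into $V_b$. Let $\chi_e$ indicate that $e$ is chosen to be directed in this way.
\end{enumerate}
In each family $\sum_e\phi_e\le\Phi$. Each $\phi_e$ is $(16/d)$-small in $\Phi$, by \eqref{Wres} in (a) and by the resistance hypothesis in (b). The error factor $3\sqrt{16(N+3)/d}$ tends to $0$ as $d$ grows, while $\rho\alpha\ge10^6/(3N)$. An edge is touched with probability at most $3/10$, and the expected number of edges directed from $v$ into $V_b$ is at least $d/(20q)$. So we can fix an outcome such that
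\begin{equation}\label{Gt}
\frac\rho2W_t\le\cE_{G_t}\le2\rho W_t\quad\text{for every block }t,
\end{equation}
\begin{equation}\label{thin}
\cE_\Gamma\le\frac12\cE_G,
\end{equation}
and at least $d/(40q)$ edges are directed from each vertex into each class.

\medskip
{\bf Step 3.} \emph{Partial trees.}

By \eqref{Wres} and \eqref{Gt}, the edges of $G_t$ have resistance at most $32/(\rho\alpha d)<10^{-4}/\kappa$ in $G_t$. Lemma \ref{split} gives $\kappa$ edge-disjoint spanning subgraphs $H$ of $G_t$, each satisfying
$$\frac{1}{\alpha d}W_t\le\cE_H\le\frac{4\cdot10^6}{\alpha d}W_t .$$
Evaluating the upper bound at the indicator of a vertex shows that $H$ has maximum degree at most $\Delta=12\cdot10^6/\alpha$. The matrix of the map $F\mapsto g$ in Lemma \ref{groups} is nonnegative and has column sums at most $2/\alpha$. By \eqref{Wcompare} and the lower bound above, Lemma \ref{diam} applies with $K=7\Delta/\alpha$. So $H$ is connected and has diameter $O(\cD(G))$.

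Distribute $k$ \emph{colors} among the blocks, giving $\lfloor k/N\rfloor$ or $\kappa$ colors to each. To the colors of block $t$, assign distinct subgraphs $H$ as above. Let $T_i^0$ be a breadth-first search tree of the subgraph assigned to color $i$. The $k$ trees $T_i^0$ are edge-disjoint and have maximum degree at most $\Delta$ and diameter $O(\cD(G))$. For a color $i$ of block $t=(Z,j)$, we write $Z_i=Z$, $A_i=A_t$ and $U_i=U_t=V(T_i^0)$.

\medskip
{\bf Step 4.} \emph{An orientation of $G$.}

Direct the edges of each $T_i^0$ towards its root, and keep the directions chosen in Step 2. All edges directed so far lie in $\Gamma$. Let $o(v)$ be the current outdegree of $v$. For $S\subseteq V$, let $e(S)$ and $e(S,V\setminus S)$ count the edges inside $S$ and leaving $S$. By \eqref{thin}, at most half of the latter are directed into $S$. So the number of undirected edges that meet $S$ is at least
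$$e(S)+\frac12e(S,V\setminus S)-\sum_{v\in S}o(v)=\sum_{v\in S}\Big(\frac d2-o(v)\Big)\ge\sum_{v\in S}(k-o(v)).$$
By Hall's theorem, we can assign to each $v$ with $o(v)<k$ a set of $k-o(v)$ undirected edges at $v$, with no edge assigned twice. Direct these edges away from $v$, and direct the rest arbitrarily. Every vertex now has outdegree at least $k$.

An arc lying in no $T_i^0$ is called \emph{inner} if its ends are in the same class, and a \emph{cross arc} otherwise. Every vertex sends between $d/(40q)$ and $2d/q$ cross arcs into each class other than its own.

\medskip
{\bf Step 5.} \emph{Coloring the inner arcs.}

Divide the colors of each block into \emph{reserved} and \emph{unreserved} ones, with at least $k/(3N)$ of each kind. A vertex $v$ lies outside $U_t$ for at least $(1-\alpha)(1-2/p)N\ge N/2$ blocks. So there are at least $k/6$ reserved colors $i$ with $v\notin U_i$. An inner arc shares an end with at most $4d/q<k/6$ other inner arcs. We can therefore greedily give each inner arc $v\to u$ a reserved color $i$ with $v\notin U_i$, so that inner arcs sharing an end have different colors.

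\medskip
{\bf Step 6.} \emph{Coloring the cross arcs.}

Fix a vertex $v$, say $v\in V_b$. Call a color $i$ \emph{missing} at $v$ if $v\notin U_i$ and no inner arc leaving $v$ has color $i$. Let $\cM$ be the set of these colors. Each color outside $\cM$ accounts for at most one arc leaving $v$, either in $T_i^0$ or inner. Hence at least $|\cM|$ cross arcs leave $v$.

We claim that the colors $i\in\cM$ can be matched to distinct cross arcs $v\to u$ with $u\in A_i$. To verify Hall's condition, let $X\subseteq\cM$ be nonempty and let $Y=\bigcup_{i\in X}Z_i$. Note that $b\notin Y$. We must show that $v$ sends at least $|X|$ cross arcs into the classes indexed by $Y$.

{\bf Case 1.} $|Y|\le0.99q$.

Since $0.99^{399}<1/40$, we have
$$|X|\le\kappa p\binom{|Y|}r\le\kappa N\Big(\frac{|Y|}q\Big)^r\le|Y|\cdot\frac d{40q},$$
and $v$ sends at least this many cross arcs into these classes.

{\bf Case 2.} $|Y|>0.99q$.

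Let $J=\{1,\dots,q\}\setminus(Y\cup\{b\})$ and $\xi=|J|/q<0.01$. The proportion of $r$-sets $Z$ that avoid $b$ and meet $J$ is at least
$$(1-\alpha)\big(1-(1-\xi)^r\big)\ge(1-\alpha)\frac{r\xi}{1+r\xi}\ge80(1-\alpha)\xi .$$
For each such $Z$, at least $p-2$ blocks $t=(Z,j)$ have $v\notin U_t$. All unreserved colors of these blocks lie in $\cM\setminus X$. Thus
$$|\cM\setminus X|\ge80(1-\alpha)\xi\Big(1-\frac2p\Big)N\cdot\frac k{3N}\ge2\xi d .$$
At most $2\xi d$ cross arcs go from $v$ into the classes indexed by $J$. So at least $|\cM|-2\xi d\ge|X|$ go into those indexed by $Y$. This proves the claim.

Fix such a matching at every vertex. To control the degrees, we now permute the colors within each block $t$. The arcs matched to colors of $t$ form a bipartite graph between $V\setminus U_t$ and $A_t$. Give each arc leaving $v$ the list of colors of $t$ that are missing at $v$. The size of this list equals the degree of $v$, and it is at least $\ell=\lceil k/(3N)\rceil$. Split each vertex of $A_t$ into at most $\lceil d/\ell\rceil\le9N$ vertices of degree at most $\ell$, and apply Theorem \ref{BKW}. In the resulting coloring, each color missing at $v$ appears on exactly one cross arc leaving $v$. Moreover, at most $9N$ cross arcs of any one color enter any one vertex.

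\medskip
{\bf Step 7.} \emph{The spanning trees.}

Let $T_i$ consist of $T_i^0$ and all inner and cross arcs of color $i$. The graphs $T_1,\dots,T_k$ are edge-disjoint. Each vertex $v\notin U_i$ is the tail of exactly one arc of color $i$, and there are no other arcs of this color. If it is a cross arc, its head lies in $A_i\subseteq U_i$. If it is an inner arc $v\to u$, then no inner arc of color $i$ leaves $u$. In that case, either $u\in U_i$ or $u$ sends a cross arc of color $i$ into $U_i$.

Thus $T_i$ is a spanning tree in which every vertex is within distance $2$ of $T_i^0$. Its diameter is $O(\cD(G))$ and its maximum degree is at most $\Delta+9N+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sym}]
(i) All edges of $G$ have the same resistance. This is clear for edge-transitive graphs, and for distance-regular graphs it holds because $L^+$ is a polynomial in the adjacency matrix. The common value is $(n-1)/|E|<2/d$, so Theorem \ref{res} applies.

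We bound $\mu$ by the standard path argument. Choose two independent uniform vertices $x,y$ and a uniform shortest path between them. Every edge lies on this path with the same probability, by symmetry or by counting with the intersection numbers. This probability is at most $D/|E|$. For $f$ with sum zero, the Cauchy--Schwarz inequality gives
$$\frac2n\|f\|^2=\mathbb{E}(f(x)-f(y))^2\le\frac{2D^2}{dn}\cE_G(f).$$
So $\mu\ge d/D^2$, and $\cD(G)\le\sqrt2\,D\log n$ by \eqref{D}.

(ii) The logarithmic Sobolev inequality for the hypercube \cite{Gross} states that
$$\sum_vf(v)^2\ln\frac{nf(v)^2}{\|f\|^2}\le\cE_G(f).$$
By Jensen's inequality, the left side is at least $\|f\|^2\ln(n/|\operatorname{supp}f|)$. Hence $\Lambda(n/2^j)\ge(j\ln2)/d$, and
$$\cD(G)\le\sum_{j=1}^d\sqrt{\frac d{j\ln2}}<3d .$$
For $d\ge d_0$, apply Theorem \ref{res}. Each of the finitely many remaining hypercubes is $d$-edge-connected, so it has $\lfloor d/2\rfloor$ edge-disjoint spanning trees, and we enlarge the constants to cover these.
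\end{proof}

\section{Eigenvalue condition for $k$ edge-disjoint spanning trees}\label{sec:eig}

In this section, we deduce Theorem \ref{main} and give examples showing that only its constants can be improved.

\begin{proof}[Proof of Theorem \ref{main}]
Since $\mu>0$, the graph $G$ is connected. In \eqref{identity} we have $\|Pz\|^2\le2/d$, so every edge $e$ satisfies
\begin{equation}\label{gapres}
R_G(e)\le\frac2d+\frac2{d\mu}.
\end{equation}
Let $C_0=\max(2/\varepsilon,d_0+1)$, with $\varepsilon$ and $d_0$ as in Theorem \ref{res}.

{\bf Case 1.} $\mu\ge C_0$.

Since $\lambda_2\ge-1$, we have $d\ge\mu-1\ge d_0$. By \eqref{gapres}, all resistances are at most $(2+\varepsilon)/d$. The result follows from Theorem \ref{res} and \eqref{D}.

{\bf Case 2.} $\mu<C_0$.

By \eqref{gapres} and $d\mu\ge Ck$, all resistances are at most $2(C_0+1)/(Ck)$, which is below $10^{-4}/k$ when $C$ is large. Lemma \ref{split} gives $k$ edge-disjoint spanning subgraphs $H_i$ of maximum degree at most $\Delta=2d/k$ that satisfy $\frac1d\cE_G\le\frac8\Delta\cE_{H_i}$. By Lemma \ref{diam} with $M=I$, each $H_i$ has diameter $O(\cD(G))$. Take a breadth-first search tree in each $H_i$ and apply \eqref{D}.
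\end{proof}

For all $2\le k\le d/2$, there is a $d$-regular graph with $\lambda_2<d-\frac{2k-1}{d+3}$ that has no $k$ edge-disjoint spanning trees \cite{CW,COPPWW}. So a gap of order $k/d$ is necessary. The next two propositions concern the degree and the diameter.

\begin{proposition}\label{sharpdeg}
If $s$ is an even divisor of $d$, then there is a $d$-regular graph with $\lambda_2<d-\frac s{d+2}$ in which every spanning tree has maximum degree at least $d/s$.
\end{proposition}

\begin{proof}
Take $d/s$ disjoint copies of $K_{d+1}$ with $s/2$ disjoint edges removed. Join a new vertex $v$ to the $d$ vertices of degree $d-1$. In every spanning tree of the resulting graph $G$, the vertex $v$ has degree at least $d/s$. Each copy has an equitable partition with quotient matrix
$$\begin{bmatrix}s-2&d+1-s\\ s&d-s\end{bmatrix},$$
whose characteristic polynomial is $(x-d)(x+2)+s$. Its largest root $\theta$ satisfies $0<\theta<d$, so $d-\theta=s/(\theta+2)>s/(d+2)$. By interlacing, $\lambda_2(G)\le\lambda_1(G-v)=\theta$.
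\end{proof}

For $s\ge2C$, this graph satisfies the hypothesis of Theorem \ref{main} with $k=\lfloor s/(2C)\rfloor$, and $d/s\ge d/(4Ck)$.

\begin{proposition}\label{sharpdiam}
For every multiple $d$ of $3$ and every integer $t\ge1$, there are arbitrarily large $d$-regular graphs with $\mu=\Omega(d/t^2)$ and diameter $\Omega(t\log n)$. The implied constants are absolute.
\end{proposition}

\begin{proof}
Let $X$ be a graph on $m\ge dt$ vertices from a fixed family of cubic expanders. Insert into each edge of $X$ a string of $t$ copies of $K_4$ minus an edge, joined at their vertices of degree $2$. This gives a cubic graph $X'$ with $m(6t+1)$ vertices and diameter $\Omega(t\log m)$.

Let $f$ be a function on $X'$, let $f_0$ be its restriction to $X$, and let $\theta$ be the mean of $f_0$. Applying the Cauchy--Schwarz inequality along each string gives $\cE_X(f_0)\le O(t)\,\cE_{X'}(f)$ and
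$$\|f-\theta\|^2\le O(t)\,\|f_0-\theta\|^2+O(t^2)\,\cE_{X'}(f).$$
As $X$ is an expander, $\|f_0-\theta\|^2\le O(1)\,\cE_X(f_0)$. Therefore $3-\lambda_2(X')=\Omega(1/t^2)$.

Now replace each vertex of $X'$ by an independent set of size $d/3$ and each edge by a complete bipartite graph. The result is $d$-regular, and its nonzero eigenvalues are those of $X'$ multiplied by $d/3$. Its diameter is at least that of $X'$, and $\log n=O(\log m)$.
\end{proof}

These graphs themselves have diameter $\Omega(\sqrt{d/\mu}\,\log n)$, and hence so do all their spanning trees. When $t$ is at most a small constant times $\sqrt d$, they satisfy the hypothesis of Theorem \ref{main} with $k=\lfloor d/2\rfloor$.

\section{Final Remarks}

Up to a constant factor, the gap that forces $k$ edge-disjoint spanning trees also forces $k$ such trees whose degree and diameter have optimal order. Our constants are very large, so Theorem \ref{main} says nothing for small $d$, and it does not recover the sharp constant in \eqref{CW}. We expect that neither restriction is needed for the diameter.

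\begin{conj}
Let $2\le k\le d/2$. Every $d$-regular graph on $n$ vertices that satisfies \eqref{CW} contains $k$ edge-disjoint spanning trees of diameter $O(\sqrt{d/(d-\lambda_2)}\,\log n)$.
\end{conj}

Near the threshold \eqref{CW}, a set of about $d$ vertices may be joined to the rest of the graph by only about $2k$ edges. Every partial tree in our proof has to cross such a cut, which leaves no room for \eqref{thin}. A proof of the conjecture would have to treat these cuts separately.

Small degrees are also of interest outside the range of \eqref{CW}. For example, we do not know whether every $4$-edge-connected $4$-regular graph with $\lambda_2\le4-\gamma$ has two edge-disjoint spanning trees of diameter $O_\gamma(\log n)$. Nor do we know whether the bound $O(D\log n)$ in Corollary \ref{sym} can be lowered to $O(D+\log n)$.

\end{document}
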